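\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{{\rm tr}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Yokonuma--Hecke traces and $3$--manifolds]{Yokonuma--Hecke traces without the $E$--condition and their $3$--manifold invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juyumaya and Lambropoulou obtained framed link invariants from the Markov trace on the Yokonuma--Hecke algebras, provided that the trace parameters satisfy the $E$--condition. We remove this condition, also at the $p$--adic level. We then determine all $3$--manifold invariants that are linear combinations of the resulting link invariants, with coefficients depending arbitrarily on the linking matrix. They are the combinations, with homological coefficients, of the constant $1$, the exponentiated Rochlin invariants and the quantum $SO(3)$ invariants at the fifth roots of unity. Under the $E$--condition only the homological invariants remain.
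\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
{\scriptsize\tableofcontents}
\end{minipage}
\end{center}

\vspace{3mm}
\begin{center}
{\sc Introduction}
\end{center}

The Yokonuma--Hecke algebra ${\rm Y}_{d,n}(u)$ is a quotient of the group algebra of the framed braid group. It carries a Markov trace with parameters $z,x_1,\ldots,x_{d-1}$, due to Juyumaya \cite{ju}. In \cite[Theorems 8 and 9]{jula} Juyumaya and Lambropoulou turned this trace into invariants $\Gamma_{d,S}$ of framed links and lifted them to the $p$--adic level. Their construction requires the $x_m$ to solve a non--linear system, the $E$--system, which has only $2^d-1$ solutions.

These invariants are now well understood as link invariants. Jacon and Poulain d'Andecy \cite{jp} classified the Markov traces of the generic algebras that need no re--scaling. Lickorish \cite[Appendix]{cjkl} and Poulain d'Andecy and Wagner \cite{pw} expressed the invariants of classical links through linking numbers and HOMFLYPT polynomials of sublinks. A principal motivation of \cite{jula}, however, was to reach $3$--manifolds by surgery. Whether this can be done is asked again in \cite[Note 2]{jula2} and in the introductions of \cite{cjkl} and \cite{gjkl}, and as far as we know the question has remained open. In this paper we answer it for linear surgery formulas.

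\smallbreak
After recalling notation in Section~1, we show in Section~2 that the $E$--condition is unnecessary. One has to re--scale by an element of the framing algebra instead of by a scalar. This gives an invariant $\Gamma$ for all values of $x_1,\ldots,x_{d-1}$, a closed formula for it, and a $p$--adic lift (Theorems~\ref{inv} and~\ref{closed}, Corollary~\ref{padic}). This part is elementary. It uses the idempotent decomposition of \cite{jp}, and the formula extends those of Lickorish and of \cite{pw} by allowing different sublinks to carry different specializations of the HOMFLYPT polynomial. State sums of this shape have also been obtained from Yang--Baxter operators by Galindo and Rodr\'{\i}guez Sierra \cite{gr}.

\smallbreak
Our main result, Theorem~\ref{main}, is stated in Section~3 and proved in Section~4. We consider all surgery formulas which, for each linking matrix, are finite linear combinations of the invariants $\Gamma$. The parameters $d,u,z,x_m$ may vary from term to term, the framings may be changed, and no multiplicativity or normalization is assumed. We prove that the $3$--manifold invariants given by such formulas are exactly
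$$
F_0+\sum_{\zeta}F_\zeta\,\tau_\zeta+\sum_{C}G(C)\,e^{2\pi\sqrt{-1}\,\mu(C)/16}.
$$
Here $\tau_\zeta$ is the Witten--Reshetikhin--Turaev $SO(3)$ invariant at the primitive fifth root of unity $\zeta$, $\mu(C)$ is the Rochlin invariant of the spin structure $C$, and $F_0,F_\zeta,G$ are invariants read off from the linking matrix. The same answer holds for all linear combinations of products of HOMFLYPT specializations of disjoint sublinks.

The invariants in this list and their sublink formulas are known \cite{rt,km,bhmv}. What is new is that the Yokonuma--Hecke trace produces them and produces nothing else. One step of the proof, the comparison of a full twist with an encircling meridian, follows the idea used by Lickorish (see \cite{li}) and in \cite{bhmv} to find Kirby colours for the Kauffman bracket.

\smallbreak
In Section~5 we deduce that the invariants $\Gamma_{d,S}$ of \cite{jula} yield only homological $3$--manifold invariants. Thus the $E$--condition has to be dropped in order to obtain anything more. We also show that on integral homology spheres our class of invariants has dimension six, and we compute $\tau_\zeta$ from the trace on ${\rm Y}_{5,n}(\zeta)$.

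\section{Framed braids, traces and link polynomials}

\subsection{\it The Yokonuma--Hecke algebra and its trace}

The framed braid group ${\mathcal F}_n=\Z^n\rtimes B_n$ has braiding generators $\sigma_i$ and framing generators $t_j$. In the closure $\widehat\alpha$ of $\alpha\in{\mathcal F}_n$, the framing of a component is the sum of the exponents of the $t_j$ on its strands. Every oriented framed link is such a closure, and two closures are isotopic if and only if the braids are related by conjugations and moves $\alpha\sim\alpha\sigma_n^{\pm1}$ (see \cite{ks} and \cite[Theorem 6]{jula}).

Let $d\geq1$, $u\in\C\setminus\{0,1\}$ and $q^2=u$. Writing $g_i$ for the image of $\sigma_i$, the algebra ${\rm Y}_{d,n}(u)$ is the quotient of $\C{\mathcal F}_n$ by
$$
t_j^d=1,\qquad g_i^2=1+(u-1)e_i+(u-1)e_ig_i,\qquad\text{where } e_i=\frac1d\sum_{m=0}^{d-1}t_i^mt_{i+1}^{-m}.
$$
By \cite{ju}, for any $z,x_1,\ldots,x_{d-1}\in\C$ there is a unique linear trace $\tr$ on $\bigcup_n{\rm Y}_{d,n}(u)$ with
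$$
\tr(1)=1,\qquad \tr(ag_n)=z\,\tr(a),\qquad \tr(at_{n+1}^m)=x_m\tr(a)\qquad(a\in{\rm Y}_{d,n}(u)).
$$

Let $\mu_d$ be the group of $d$th roots of unity, whose elements we call {\it colours}. The elements $\varepsilon_\xi(t_j)=\frac1d\sum_m\xi^{-m}t_j^m$, $\xi\in\mu_d$, are orthogonal idempotents with sum $1$. For a function $\varphi$ on $\mu_d$ we write $\varphi(t_j)=\sum_\xi\varphi(\xi)\varepsilon_\xi(t_j)$. Put
$$
y(\xi):=\tr(\varepsilon_\xi(t_1)),\qquad\text{so that}\qquad x_m=\sum_\xi y(\xi)\,\xi^m .
$$
Thus $y$ can be any function with sum $1$. By G\'erardin's appendix to \cite{jula}, the $E$--condition says that $y$ equals $1/|S|$ on a non--empty set $S$ and vanishes elsewhere.

\begin{lem}\label{neg}
For $a\in{\rm Y}_{d,n}(u)$ we have $\tr(ag_n^{-1})=u^{-1}\tr\big(a\,(z-(u-1)y(t_n))\big)$.
\end{lem}

\begin{proof}
Since $e_n=\sum_\xi\varepsilon_\xi(t_n)\varepsilon_\xi(t_{n+1})$, we have $\tr(ae_n)=\tr(a\,y(t_n))$. Since $e_ng_n=\sum_\xi\varepsilon_\xi(t_n)g_n\varepsilon_\xi(t_n)$, we have $\tr(ae_ng_n)=z\,\tr(a)$. Now use $g_n^{-1}=g_n+(u^{-1}-1)(e_n+e_ng_n)$.
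\end{proof}

\subsection{\it Specializations of the HOMFLYPT polynomial}\label{homfly}

For $s=(v,w)\in(\C^\times)^2$ let $P_s$ be the invariant of oriented links with value $1$ on the unknot and
$$
v^{-1}P_s(L_+)-vP_s(L_-)=wP_s(L_0).
$$
It ignores framings. We put
$$
\delta=\delta_s:=\frac{v^{-1}-v}{w},\qquad h=h_s:=w^2(\delta^2-1).
$$
The invariant $P_s$ is multiplicative under connected sum, and a split unknot multiplies it by $\delta$. The skein relation gives the following values.
\begin{itemize}
\item The figure--eight knot has value $1+h$ and the right trefoil has value $1-v^2h$.
\item One of the two mirror images of the Whitehead link has value $\delta+vwh$.
\item The Hopf links have values $H_+=v^2\delta+vw$ and $H_-=v^{-2}\delta-v^{-1}w$.
\item The closure of $\sigma_1^4$ has value $T_+=v^2(1+w^2)H_++v^3w$. After reversing one of its components the value is $T_-=v^{-2}H_--v^{-1}w$.
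\end{itemize}

If $L$ has $m$ components, a change of sign of $v$ or of $w$ multiplies $P_s(L)$ by $(-1)^{m-1}$. If $h=0$ then $P_s(L)=\delta^{m-1}$. We therefore fix a set $\Sigma$ containing exactly one $s$ for each value of $(v^2,w^2)$ with $h\neq0$. We take it to contain the five points
$$
s_0=(\sqrt{-1},\sqrt{-2}),\qquad s_\zeta=(\zeta,\zeta^3-\zeta^{-3}),
$$
where, throughout, $\zeta$ runs over the primitive fifth roots of unity. These points have the form $(q^2,q-q^{-1})$, with $q=e^{\pi\sqrt{-1}/4}$ and $q=\zeta^3$, so they give values of the Jones polynomial.

The components of a link $L$ will be indexed by a finite set, and $L_B$ is the sublink given by a subset $B$. The linking matrix $\Lambda$ has the framings on its diagonal, and $B\cdot B:=\sum_{i,j\in B}\Lambda_{ij}$. The set $B$ is {\it proper} if $\sum_{j\in B\setminus\{i\}}\Lambda_{ij}$ is even for all $i\in B$. For $B\neq\emptyset$ we have \cite[Theorem 10.6]{li}:
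\begin{equation}\label{arf}
P_{s_0}(L_B)=\begin{cases}(-\sqrt2)^{|B|-1}(-1)^{{\rm Arf}(L_B)}&\text{if $B$ is proper,}\\0&\text{otherwise.}\end{cases}
\end{equation}
On the other hand $P_{s_\zeta}(L_B)$ is never zero. Indeed, modulo the prime $1-\zeta$ of $\Z[\zeta]$ it is congruent to the value of the Jones polynomial at $1$, which is $(-2)^{|B|-1}$.

\section{Framed link invariants without the $E$--condition}

\subsection{\it Re--scaling in the framing algebra}

Let $x_1,\ldots,x_{d-1}$ be arbitrary. We assume only that $z\neq0$ and $z\neq(u-1)y(\xi)$ for all $\xi$, which is automatic if $z$ is an indeterminate. Choose functions $v,\lambda:\mu_d\to\C^\times$ with
\begin{equation}\label{vdef}
v(\xi)^2=1-(u-1)\,y(\xi)/z,\qquad\lambda=v/q .
\end{equation}
The assignment $\Omega(\sigma_i)=\lambda(t_i)g_i$, $\Omega(t_j)=t_j$ is a representation of ${\mathcal F}_n$, because both sides of the braid relation go to $\lambda(t_i)^2\lambda(t_{i+1})g_ig_{i+1}g_i$. The element $\Delta_n=\prod_{j=1}^n(z\lambda(t_j))^{-1}$ is central in ${\rm Y}_{d,n}(u)$.

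\begin{thm}\label{inv}
The formula $\Gamma(\widehat\alpha):=\tr(\Delta_n\Omega(\alpha))$, for $\alpha\in{\mathcal F}_n$, defines an isotopy invariant of oriented framed links.
\end{thm}

\begin{proof}
Invariance under conjugation is clear. Let $a=\Delta_n\Omega(\alpha)$. We use $\lambda(t_{n+1})^{-1}g_n^{\pm1}=g_n^{\pm1}\lambda(t_n)^{-1}$ and the trace property. For the positive move,
$$
\Gamma(\widehat{\alpha\sigma_n})=z^{-1}\tr\big(\lambda(t_n)^{-1}a\,\lambda(t_n)g_n\big)=\tr(a).
$$
By \eqref{vdef}, Lemma~\ref{neg} reads $\tr(bg_n^{-1})=z\,\tr(b\,\lambda(t_n)^2)$. Hence
$$
\Gamma(\widehat{\alpha\sigma_n^{-1}})=z^{-1}\tr\big(\lambda(t_n)^{-2}a\,g_n^{-1}\big)=\tr(a).\qedhere
$$
\end{proof}

\subsection{\it A closed formula}

We write $\Gamma(L;{\bf f})$ for the value of $\Gamma$ on the link $L$ with framings ${\bf f}=(f_i)$. Put $s(\xi)=(v(\xi),q-q^{-1})$.

\begin{thm}\label{closed}
We have $\Gamma(L;{\bf f})=\sum_c\Gamma_c(L)\prod_ic(i)^{f_i}$, where $c$ runs over the colourings of the components of $L$ and
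$$
\Gamma_c(L)=\prod_{\substack{\{i,j\}\\c(i)\neq c(j)}}\big(\lambda(c(i))\lambda(c(j))\big)^{\Lambda_{ij}}\prod_{\xi\in{\rm Im}\,c}\delta_{s(\xi)}\,P_{s(\xi)}\big(L_{c^{-1}(\xi)}\big).
$$
Each $\Gamma_c(L)$ is a linear combination of the $\Gamma(L;{\bf f})$, with coefficients independent of $L$.
\end{thm}

\begin{proof}
Write $L=\widehat\beta$ with $\beta\in B_n$, and insert in the trace the sum of the orthogonal idempotents $\prod_j\varepsilon_{\xi_j}(t_j)$. Conjugation by $\Omega(\beta)$ permutes them. So a term vanishes unless $\xi_j$ is constant along each component, that is, unless it comes from a colouring $c$. This gives the expansion, with $\Gamma_c(L)$ defined as $\tr\big(\prod_j\varepsilon_{\xi_j}(t_j)\,\Delta_n\Omega(\beta)\big)$. Fourier inversion in ${\bf f}$ proves the last assertion. It also shows that $\Gamma_c(L)$ is an invariant of coloured links.

This invariant obeys three rules.
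\begin{itemize}
\item On strands of colours $\xi\neq\xi'$ we have $e_i=0$, so $\Omega(\sigma_i)^2=\lambda(\xi)\lambda(\xi')$. Changing such a crossing from negative to positive multiplies $\Gamma_c$ by this number.
\item On strands of the same colour $\xi$ we have $e_i=1$, so $v(\xi)^{-1}\Omega(\sigma_i)-v(\xi)\Omega(\sigma_i)^{-1}=q-q^{-1}$. This is the skein relation of $P_{s(\xi)}$.
\item On an unlink, each component of colour $\xi$ contributes the factor $y(\xi)/(z\lambda(\xi))=\delta_{s(\xi)}$.
\end{itemize}
Every skein triple can be represented by closed braids, so the rules hold for all diagrams. They determine $\Gamma_c$, by the usual induction towards descending diagrams, and the stated product satisfies them.
\end{proof}

\begin{rem}\label{Ecase}
Under the $E$--condition, $\delta_{s(\xi)}=0$ for $\xi\notin S$, so only colours in $S$ contribute. On $S$ we may take $\lambda$ constant, equal to the scalar $\sqrt\omega$ of \cite{jula}. Then $\Gamma=(z\sqrt\omega)^{-1}\Gamma_{d,S}$, and Theorem~\ref{inv} reduces to \cite[Theorem 8]{jula}.
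\end{rem}

\subsection{\it Lifting to the $p$--adic level}

Any non--zero values $v(\xi)$ with $\sum_\xi(1-v(\xi)^2)\neq0$ come from trace parameters, namely
\begin{equation}\label{back}
z^{-1}=\sum_\xi\frac{1-v(\xi)^2}{u-1},\qquad y(\xi)=z\,\frac{1-v(\xi)^2}{u-1}.
\end{equation}
So for $d=p^r$ we may regard $\Gamma$ as an element $\Gamma_{p^r}$ of the Laurent polynomial ring ${\mathcal A}_r=\C[v(\xi)^{\pm1}:\xi\in\mu_{p^r}]$. Map ${\mathcal A}_{r+1}$ to ${\mathcal A}_r$ by setting $v(\xi)=1$ for $\xi\notin\mu_{p^r}$. This makes $x_m$ depend only on $m$ modulo $p^r$, as the connecting maps of \cite{jula} do.

\begin{cor}\label{padic}
The sequence $(\Gamma_{p^r})_r$ is an invariant of oriented links with framings in $\Z_p$, with values in $\varprojlim{\mathcal A}_r$.
\end{cor}

\begin{proof}
If $v(\xi)=1$ then $\delta_{s(\xi)}=0$, and the colourings that use $\xi$ disappear from Theorem~\ref{closed}. Hence the sequence is coherent.
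\end{proof}

\section{Surgery and the classification theorem}

\subsection{\it Blow--downs and homological invariants}

Let $M_L$ be the closed oriented $3$--manifold obtained by surgery on a framed link $L\subset S^3$. Let $\cL(\Lambda)$ be the set of oriented framed links with linking matrix $\Lambda$.

Suppose that $L^+=L\cup U$, where $U$ is unknotted with framing $\epsilon=\pm1$. The {\it blow--down} $L'$ is obtained by deleting $U$ and giving $-\epsilon$ right--handed full twists to the strands through a disc bounded by $U$. The linking matrices of $L^+$ and $L'$ are related by
\begin{equation}\label{blow}
\Lambda'_{ij}=\Lambda^+_{ij}-\epsilon\,\Lambda^+_{iU}\Lambda^+_{jU}.
\end{equation}
By Fenn and Rourke \cite{fr}, two unoriented framed links give the same oriented manifold if and only if they are related by blow--downs and their inverses, the blow--ups. Every move \eqref{blow} on symmetric integer matrices is realized by links, since $\cL(\Lambda^+)$ contains links with unknotted components.

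For a set $B$ of components of $L$ we put
$$
(B^+,B^-):=\begin{cases}(B,\ B\cup U)&\text{if $\lk(L_B,U)$ is odd,}\\(B\cup U,\ B)&\text{if $\lk(L_B,U)$ is even.}\end{cases}
$$
A set $C$ is {\it characteristic} for $\Lambda$ if $\sum_{i\in C}\Lambda_{ji}\equiv\Lambda_{jj}\pmod 2$ for all $j$. For $j\in C$ these conditions say that $C$ is proper. By \eqref{blow}, $C\mapsto C^+$ is a bijection from the characteristic sets of $\Lambda'$ to those of $\Lambda^+$.

\begin{defn}
A complex function $F(\Lambda)$ of symmetric integer matrices is {\it homological} if it is unchanged by re--indexing, by changing the sign of a row and the corresponding column, and by \eqref{blow}. A function $G(\Lambda,C)$, with $C$ characteristic, is {\it homological} if it is unchanged by the first two operations and $G(\Lambda^+,C^+)=G(\Lambda',C)$.
\end{defn}

For example, any function of $H_1(M_L)$ and its linking pairing is homological.

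\subsection{\it Two known families}

The first family is that of the Rochlin invariants. Put
$$
\cR(L,B):=\exp\Big(\frac{2\pi\sqrt{-1}}{16}\big({\rm sign}(\Lambda)-B\cdot B+8\,{\rm Arf}(L_B)\big)\Big)
$$
if $B$ is proper, and $\cR(L,B):=0$ otherwise. For $B\neq\emptyset$, \eqref{arf} shows that $\cR(L,B)$ is $P_{s_0}(L_B)$ times a non--zero function of $(\Lambda,B)$.

By \cite[Appendix C]{km}, the characteristic sets $C$ correspond to the spin structures of $M_L$, independently of the orientation of $L$ and compatibly with $C\mapsto C^+$. Moreover ${\rm sign}(\Lambda)-C\cdot C+8\,{\rm Arf}(L_C)$ modulo $16$ is the Rochlin invariant of that spin structure. We apply this to the framed link $L_B\cup U$ alone. The set $B$ is proper in $L'$ exactly when it is characteristic for $L'_B$, and $B^+$ is proper in $L^+$ exactly when it is characteristic for $L_B\cup U$. The blow--down lowers the signature by $\epsilon$ both for $L_B\cup U$ and for $L^+$. Hence, for every $B$, the number $\cR(L,B)$ is independent of orientations and
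\begin{equation}\label{roch}
\cR(L',B)=\cR(L^+,B^+).
\end{equation}

The second family consists of quantum invariants. Let $\phi=-\zeta^2-\zeta^{-2}$ and $c_\pm=1+\phi^2\zeta^{\pm3}$, and let $b_\pm$ be the numbers of positive and negative eigenvalues of $\Lambda$. Then
\begin{equation}\label{tau}
\tau_\zeta(M_L):=c_+^{-b_+}c_-^{-b_-}\Big(1+\sum_{B\neq\emptyset}\phi^{|B|+1}\zeta^{3B\cdot B}P_{s_\zeta}(L_B)\Big)
\end{equation}
is an invariant of $M_L$. It is the invariant $\theta_5$ of \cite{bhmv} at $A=-\zeta$, whose Kirby colour is the empty link plus $\phi$ times the core. The summand of $B$ is $\phi^{|B|}$ times the Kauffman bracket of $L_B$, so it is independent of orientations.

\subsection{\it The main theorem}

\begin{defn}
A {\it type} $\pi$ on a set of components is a collection, possibly empty, of disjoint non--empty subsets $B$, called {\it blocks}, each with a {\it label} $s\in\Sigma$. The blocks need not cover the set. We put $P_\pi(L):=\prod_{(B,s)\in\pi}P_s(L_B)$. A type is restricted to a subset by intersecting its blocks with the subset and discarding the empty ones.
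\end{defn}

\begin{thm}\label{main}
Let $I$ be a complex--valued invariant of closed connected oriented $3$--manifolds. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $\Lambda$, the function $L\mapsto I(M_L)$ on $\cL(\Lambda)$ is a finite linear combination of functions $L\mapsto\Gamma(L;{\bf f})$, with any parameters $d,u,z,x_m$ and any framings ${\bf f}$.
\item[(b)] For every $\Lambda$, this function is a finite linear combination of the $P_\pi$.
\item[(c)] There are homological functions $F_0$, $F_\zeta$ and $G$ such that
$$
I(M_L)=F_0(\Lambda)+\sum_\zeta F_\zeta(\Lambda)\,\tau_\zeta(M_L)+\sum_{C\ {\rm characteristic}}G(\Lambda,C)\,\cR(L,C).
$$
\end{enumerate}
The functions in {\rm (c)} are unique, and every choice of them gives an invariant. In {\rm (a)} one may prescribe any $d\geq2$; in particular, the $p$--adic tower gives the same class for every prime $p$.
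\end{thm}

\section{Proof of the main theorem}

\subsection{\it The easy implications}\label{easy}

Theorem~\ref{closed} and Subsection~\ref{homfly} give (a)$\Rightarrow$(b). The expression in (c) is an invariant by the Fenn--Rourke theorem and \eqref{roch}.

For (c)$\Rightarrow$(a), fix $d\geq2$. It suffices to realize the constant function and the functions $P_s(L_B)$, where $s=(q^2,q-q^{-1})$ is $s_0$ or $s_\zeta$. Take $u=q^2$, choose a colour $\xi\neq1$, and set
\begin{equation}\label{choice}
v(1)=q^{-1},\qquad v(\xi)=q^2,\qquad v=1\ \text{ on all other colours.}
\end{equation}
Then \eqref{back} gives $z^{-1}=u^{-1}-u-1$, which is non--zero since its real part is $-1$. We have $\delta_{s(1)}=1$, hence $P_{s(1)}=1$, and $\delta_{s(\xi)}=-q-q^{-1}\neq0$. Let $c$ be $\xi$ on $B$ and $1$ elsewhere. On $\cL(\Lambda)$ the function $\Gamma_c$ is a non--zero multiple of $P_s(L_B)$, or is $1$ if $B=\emptyset$. Now apply the last assertion of Theorem~\ref{closed}.

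It remains to prove (b)$\Rightarrow$(c) and the uniqueness.

\subsection{\it Separating the types}

Let $W$ be the rational tangle of slope $\pm8/5$, viewed as a string link with two oppositely oriented strands. Its strands are unknotted and have linking number zero. Its closure as a string link is a Whitehead link, and its other closure is the figure--eight knot. We choose the sign so that this Whitehead link has value $\delta+vwh$.

An {\it insertion} is one of two operations on a link. The first ties a local knot in one component. The second replaces a trivial pair of oppositely oriented arcs in a ball, belonging to two different components, by a power of $W$. The framings are kept, so insertions preserve the linking matrix. Insertions of $W$ also preserve the knot type of each component. We perform several insertions in disjoint balls, and we extend link invariants linearly to formal combinations of links.

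\begin{lem}\label{sep}
Fix a finite subset of $\Sigma$ and consider only types with labels in it.
\begin{enumerate}
\item[(i)] For components $i\neq j$, some linear combination of insertions of powers of $W$ between $i$ and $j$ multiplies $P_\pi$ by $0$ if $i$ and $j$ lie in a common block of $\pi$, and by $1$ otherwise.
\item[(ii)] Let $\pi_0$ be a type on a subset of the components. Some linear combination of insertions on these components multiplies $P_\pi$ by $1$ if $\pi$ restricts to $\pi_0$, and by $0$ otherwise.
\end{enumerate}
The combinations do not depend on the link or on the position of the balls.
\end{lem}

\begin{proof}
(i) If $i$ and $j$ do not share a block, inserting $W^k$ does not change $P_\pi$, because each strand is unknotted. Suppose they share a block with label $s$. Modulo the skein relation of $P_s$ we have $W=a+bZ$, where $Z$ is the other crossingless tangle and $Z^2=\delta Z$. The two closures give
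$$
a\delta+b=\delta+vwh,\qquad a+b\delta=1+h.
$$
Since $\delta^2\neq1$, we find $a=1-v^2w^2$. So $W$ is annihilated by the quadratic polynomial with roots $1-v^2w^2$ and $1+h$, and neither root is $1$. Let $Q$ be the product of these polynomials over the finitely many labels. Then $Q(W)/Q(1)$ is the required combination.

(ii) Tying a figure--eight knot or a right trefoil in component $i$ multiplies $P_\pi$ by $1+h$ or $1-v^2h$ respectively, computed at the label of the block containing $i$. If $i$ lies in no block, both factors are $1$. The pairs $(1+h,1-v^2h)$, for $s\in\Sigma$, are distinct and different from $(1,1)$. By interpolation, a polynomial in these two operations selects the types in which $i$ has a prescribed label, or no label. The combination in (i), or $1$ minus it, selects whether two given components share a block. These data determine the restriction of $\pi$, so the product of the selections is as required.
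\end{proof}

From now on $I$ satisfies (b), and we write
$$
I(M_L)=\sum_\pi\kappa_\pi(\Lambda)P_\pi(L)\qquad(L\in\cL(\Lambda)).
$$
We agree that $\kappa_\pi(\Lambda)=0$ when $P_\pi$ vanishes identically on $\cL(\Lambda)$. By Lemma~\ref{sep}(ii) the coefficients are then unique.

\begin{lem}\label{term}
Let $L'$ be the blow--down of $L^+=L\cup U$, and let $\pi$ be a type on the components of $L$. Then
\begin{equation}\label{star}
\kappa_\pi(\Lambda')P_\pi(L')=\sum_{\pi^+}\kappa_{\pi^+}(\Lambda^+)P_{\pi^+}(L^+),
\end{equation}
where $\pi^+$ runs over the types on $L^+$ that restrict to $\pi$.
\end{lem}

\begin{proof}
Perform the insertions of Lemma~\ref{sep}(ii), for $\pi_0=\pi$, in balls disjoint from the disc bounded by $U$. They commute with the blow--down. Apply them to the identity $I(M_{L'})=I(M_{L^+})$.
\end{proof}

\subsection{\it The possible labels}

In this subsection $U$ is an oriented unknot and $X$ is an oriented link in its complement, with total linking number $\lk(X,U)=0$. We write $X'$ for the result of a right--handed full twist along $U$.

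\begin{lem}\label{five}
Let $s\in\Sigma$. Suppose that there are constants $\alpha,\beta$ such that
\begin{equation}\label{affine}
P_s(X')=\alpha P_s(X)+\beta P_s(X\cup U)
\end{equation}
whenever $X$ is a knot. Then $\beta=1/(vw)$, $\alpha=1-\beta\delta$, and $s$ is $s_0$ or one of the $s_\zeta$.
\end{lem}

\begin{proof}
A link $X$ with several components is the term $L_0$ of a skein triple in the complement of $U$ whose other terms have one component fewer. All three terms of \eqref{affine} satisfy the skein relation in $X$, and $w\neq0$. By induction, \eqref{affine} holds for all links $X$ with $\lk(X,U)=0$. We test it on four links.

A split unknot gives $1=\alpha+\beta\delta$. Two oppositely oriented meridians of $U$ give $H_-=\alpha\delta+\beta H_+H_-$. Since $H_+H_-=\delta^2+h$ and $H_--\delta=h/(vw)$, we obtain the values of $\alpha$ and $\beta$.

The links $X$ and $X'$ do not depend on the orientation of $U$. As $\beta\neq0$, neither does $P_s(X\cup U)$. Let $X$ consist of the closure of $\sigma_1\in B_2$ with axis $U$, together with two meridians of $U$ oriented the opposite way. Then $X\cup U$ is the connected sum, along $U$, of the closure of $\sigma_1^4$ and two negative Hopf links. Comparing the two orientations of $U$ gives
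$$
0=T_+H_-^2-T_-H_+^2=vw^3(\delta^2-1)(\delta^2-w^2-4).
$$
Hence $\delta^2=w^2+4$. Writing $w=q-q^{-1}$, this says that $v\in\{\pm q^2,\pm q^{-2}\}$. Changes of sign of $v$ and $w$ preserve the hypothesis. So we may assume that $(v,w)=(A^{-4},A^{-2}-A^2)$ for some $A\in\C^\times$, and then $\delta=-A^2-A^{-2}$.

Finally let $X$ consist of four meridians, two with each orientation. We compute
$$
\Psi:=P_s(X')-P_s(X)-\frac{1}{vw}\big(P_s(X\cup U)-\delta P_s(X)\big)
$$
as a Laurent polynomial in an indeterminate $A$. Give $X$ and $U$ zero framings, and give $X'$ the framing induced by the twist. For each of the three links the entries of the linking matrix add up to zero, so its Kauffman bracket is $\delta P_s$.

In the bracket skein algebra of the solid torus we have $X=\chi_4+3\chi_2+2\chi_0$, where $\chi_n$ is the closure of the $n$th Jones--Wenzl idempotent. For even $n$, the twist multiplies $\chi_n$ by $A^{n(n+2)}$ and adding $U$ multiplies it by $-A^{2n+2}-A^{-2n-2}$ \cite[Chapters 13 and 14]{li}. So $\chi_n$ contributes to $\delta\Psi$ its bracket times
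$$
A^{n(n+2)}-1-A^4\,\frac{(A^{n+2}-A^{-n-2})(A^n-A^{-n})}{A^2-A^{-2}}.
$$
This is $0$ for $n=0,2$, and it is $A^{-4}(A^{12}-1)(A^{16}-1)$ for $n=4$. Dividing by $\delta$, we obtain
$$
\Psi=-A^{-2}(A^8+A^4+1+A^{-4}+A^{-8})(A^{12}-1)(A^8+1)(A^4-1).
$$
By \eqref{affine}, $\Psi$ vanishes at our value of $A$. The case $A^4=1$ would give $w=0$, and the other solutions of $A^{12}=1$ would give $h=0$. Hence $v^2=-1$, or $v$ is a primitive fifth root of unity. Since $w^2=v+v^{-1}-2$, the lemma follows.
\end{proof}

\begin{prop}\label{oneblock}
If $\kappa_\pi(\Lambda)\neq0$, then $\pi$ has at most one block, and its label is $s_0$ or some $s_\zeta$.
\end{prop}

\begin{proof}
Choose $L\in\cL(\Lambda)$ with $P_\pi(L)\neq0$. Let $(B,s)\in\pi$ and $i\in B$. For a knot $X$ as above, let $L^+$ be the connected sum of $L$ and $X\cup U$ along the components $i$ and $X$, and give $U$ the framing $-1$. Then $\Lambda^+=\Lambda\oplus(-1)$, $\Lambda'=\Lambda$, and $L'$ is $L$ with $X'$ tied in the component $i$.

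The left side of \eqref{star} is $\kappa_\pi(\Lambda)P_\pi(L)P_s(X')$. On the right side, the type in which $U$ joins $B$ contributes a constant multiple of $P_s(X\cup U)$. Every other type contributes a constant multiple of $P_s(X)$. So \eqref{affine} holds, and Lemma~\ref{five} determines $s$. If $X\cup U$ is the closure of $W$, it also gives
\begin{equation}\label{wh}
P_s(X')=\alpha+\beta(\delta+vwh)=1+h_s.
\end{equation}

Now suppose that $\pi$ has two blocks $(B_1,s_1)$ and $(B_2,s_2)$, and choose $i_1\in B_1$ and $i_2\in B_2$. Add to $L$ a small split unknot $U$ with framing $-1$. Join it to $i_1$ and $i_2$ by disjoint arcs that meet its disc only at their ends. For $a_1,a_2\in\{0,1\}$ insert $W^{a_1}$ and $W^{a_2}$ along these arcs. In the four resulting links $U$ is unknotted and the linking matrix is $\Lambda\oplus(-1)$. We take the alternating sum of the four identities \eqref{star}.

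In any type $\pi^+$ the component $U$ misses one of the two blocks. So $P_{\pi^+}$ is independent of $a_1$ or of $a_2$, and the right sides add up to zero. On the left, blowing down commutes with passing to sublinks containing $U$. When $a_k=1$, the sublink $L_{B_k}\cup U$ is the connected sum of $L_{B_k}$ and the closure of $W$. By \eqref{wh},
$$
P_\pi(L')=P_\pi(L)(1+h_{s_1})^{a_1}(1+h_{s_2})^{a_2}.
$$
The left sides therefore add up to $\kappa_\pi(\Lambda)P_\pi(L)h_{s_1}h_{s_2}\neq0$, a contradiction.
\end{proof}

\subsection{\it The coefficients}

Write $\kappa_{s,B}$ for the coefficient of the type with the single block $(B,s)$. By Proposition~\ref{oneblock}, for non--empty $B$ not containing $U$, the identity \eqref{star} becomes
\begin{equation}\label{two}
\kappa_{s,B}(\Lambda')P_s(L'_B)=\kappa_{s,B}(\Lambda^+)P_s(L_B)+\kappa_{s,B\cup U}(\Lambda^+)P_s(L_B\cup U).
\end{equation}

\begin{lem}\label{indep}
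Let $B\neq\emptyset$. If $aP_s(L_B)+bP_s(L_B\cup U)=0$ for all $L^+\in\cL(\Lambda^+)$ in which $U$ is unknotted, then each of the two summands vanishes on these links.
\end{lem}

\begin{proof}
Apply Lemma~\ref{sep}(i) to $U$ and a component in $B$. This keeps $U$ unknotted, preserves the first summand and kills the second.
\end{proof}

\begin{prop}\label{fib}
For each $\zeta$ there is a homological function $F_\zeta$ such that $I$ and $F_\zeta\tau_\zeta$ have the same coefficients $\kappa_{s_\zeta,B}$.
\end{prop}

\begin{proof}
The invariant $\tau_\zeta$ satisfies (b), and by \eqref{tau} its coefficient of $P_{s_\zeta}(L_B)$ is non--zero for every $B\neq\emptyset$. Let $r_B(\Lambda)$ be $\kappa_{s_\zeta,B}(\Lambda)$ divided by this coefficient. Both $I$ and $\tau_\zeta$ satisfy \eqref{two}. Subtract $r_B(\Lambda')$ times the identity for $\tau_\zeta$ from the identity for $I$. Since $P_{s_\zeta}$ never vanishes, Lemma~\ref{indep} gives
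\begin{equation}\label{r}
r_B(\Lambda')=r_B(\Lambda^+)=r_{B\cup U}(\Lambda^+).
\end{equation}

Let $j\notin B$. A blow--up in which $U$ links only $j$, once, changes $\Lambda_{jj}$ by $\epsilon$. After several of these we reach a matrix $\widetilde\Lambda$ with $\widetilde\Lambda_{jj}=1$, in which $j$ can play the role of $U$. So \eqref{r} gives
$$
r_B(\Lambda)=r_B(\widetilde\Lambda)=r_{B\cup j}(\widetilde\Lambda)=r_{B\cup j}(\Lambda).
$$
Hence $r_B(\Lambda)=r(\Lambda)$ is independent of $B$. By \eqref{r} it is unchanged by blow--downs between non--empty matrices. It is also unchanged by re--indexing and by changes of orientation, because the coefficients are unique and these operations preserve $I$ and each summand of \eqref{tau}. We take $F_\zeta(\Lambda):=r(\Lambda\oplus(1))$, which is defined for the empty matrix too.
\end{proof}

\begin{prop}\label{ising}
There is a homological function $G$ such that $I$ and $\sum_CG(\Lambda,C)\cR(L,C)$ have the same coefficients $\kappa_{s_0,B}$.
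\end{prop}

\begin{proof}
For $B\neq\emptyset$ define $G(\Lambda,B)$ by $\kappa_{s_0,B}(\Lambda)P_{s_0}(L_B)=G(\Lambda,B)\cR(L,B)$, with $G(\Lambda,B)=0$ if $B$ is not proper. By \eqref{roch}, the identity \eqref{two} reads
$$
\big(G(\Lambda^+,B^+)-G(\Lambda',B)\big)\cR(L^+,B^+)+G(\Lambda^+,B^-)\cR(L^+,B^-)=0.
$$
Whether $\cR$ vanishes depends only on properness, and $B$ is proper for $\Lambda'$ exactly when $B^+$ is proper for $\Lambda^+$. So Lemma~\ref{indep} gives
\begin{equation}\label{G}
G(\Lambda^+,B^+)=G(\Lambda',B),\qquad G(\Lambda^+,B^-)=0.
\end{equation}

We claim that $G(\Lambda,B)\neq0$ forces $B$ to be characteristic. As $B$ is proper, it suffices to show that $\Lambda_{jj}+\sum_{i\in B}\Lambda_{ji}$ is even for each $j\notin B$. Blow up with $U$ linking only $j$, once. Then $B^+=B\cup U$, and passing to $(\Lambda^+,B^+)$ changes neither this parity nor the value of $G$. Repeating, we may assume that $\Lambda_{jj}=1$, so that $j$ can play the role of $U$. The second equation in \eqref{G} then shows that $\sum_{i\in B}\Lambda_{ji}$ is odd. This proves the claim.

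Thus $G$ is a function of non--empty characteristic sets, unchanged by blow--downs. As before, uniqueness of the coefficients shows that it is unchanged by re--indexing and by changes of orientation. We extend it to all characteristic sets by $G(\Lambda,C):=G(\Lambda\oplus(1),C\cup U_0)$, where $U_0$ is the new index. By \eqref{G} this agrees with the previous definition when $C\neq\emptyset$, and it is homological.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Subtract from $I$ the invariants given by Propositions~\ref{fib} and~\ref{ising}. By Proposition~\ref{oneblock} only the empty type remains. So the difference is a function $F_0$ of $\Lambda$, which is homological because it is an invariant. This proves (c). The coefficients of $I$ determine $F_\zeta(\Lambda)$ for non--empty $\Lambda$ and $G(\Lambda,C)$ for non--empty $C$. Adding a split unknot with framing $1$ determines the remaining values, and then $F_0$ is determined too.
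\end{proof}

\section{Consequences and computations}

\subsection{\it The role of the $E$--condition}

\begin{cor}\label{nogo}
Suppose that $I$ satisfies Theorem~\ref{main}{\rm (a)} using only the invariants $\Gamma_{d,S}$ of \cite{jula}. Then $I$ is homological. The same holds if $I$ satisfies {\rm (b)} using only the empty type and types whose blocks cover all the components.
\end{cor}

\begin{proof}
By Remark~\ref{Ecase} and Theorem~\ref{closed}, all contributing colours of $\Gamma_{d,S}$ carry the same specialization. So the first assertion follows from the second. Under the second hypothesis, $\kappa_{s,B}(\Lambda)=0$ whenever $B$ is non--empty and omits a component. Applying this to $\Lambda\oplus(1)\oplus(1)$ gives $F_\zeta(\Lambda)=0$. Given $(\Lambda,C)$, add a split unknot $U_0$ with framing $1$ and then blow up a meridian $U$ of $U_0$. The resulting characteristic set contains $U_0$ but not $U$. Hence $G(\Lambda,C)=0$.
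\end{proof}

By the formulas in \cite{pw} and \cite[Appendix]{cjkl}, the second assertion covers the specializations with $w\neq0$ of the invariants of \cite{jp} and of the invariant $\Theta$ of \cite{cjkl}.

\subsection{\it Homology spheres}

\begin{cor}\label{six}
The restrictions to integral homology spheres of the invariants in Theorem~\ref{main} form a vector space of dimension six. A basis consists of $1$, the sign $(-1)^{\mu/8}$ of the Rochlin invariant $\mu$, and the four $\tau_\zeta$.
\end{cor}

\begin{proof}
Every integral homology sphere is obtained by surgery on a link whose linking matrix is diagonal with entries $\pm1$. Such a matrix has one characteristic set and blows down to the empty matrix. So the homological coefficients are constants, and the six invariants span. On $+1$ surgeries on knots $K$ they span the same space as $1$, $P_{s_0}(K)$ and the $P_{s_\zeta}(K)$. These functions are independent by Lemma~\ref{sep}(ii).
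\end{proof}

\subsection{\it The invariant $\tau_\zeta$ as a trace}

Take $d=5$, $u=\zeta$ and $q=\zeta^3$, and use \eqref{choice} with $\xi=q$. The trace parameters are
$$
z=(u^{-1}-u-1)^{-1},\qquad x_m=z\big(u^{-1}-(u+1)q^m\big),
$$
and they do not solve the $E$--system. We have $\lambda(1)\lambda(q)=q^{-1}$ and $\delta_{s(q)}=\phi$. Put $f_i=\sum_j\Lambda_{ij}$. Then Theorem~\ref{closed} gives
$$
\Gamma(L;{\bf f})=1+\sum_{B\neq\emptyset}\phi\,\zeta^{3B\cdot B}P_{s_\zeta}(L_B).
$$
Define $a,b$ by $a+b=1$ and $a+bq=\phi$. Placing the element $a+bt$ of the framing algebra on each of the $m$ components multiplies the term of $B$ by $\phi^{|B|}$. Comparing with \eqref{tau}, we obtain
$$
\tau_\zeta(M_L)=c_+^{-b_+}c_-^{-b_-}\sum_{{\bf k}\in\{0,1\}^m}a^{m-|{\bf k}|}\,b^{|{\bf k}|}\;\Gamma(L;{\bf f}+{\bf k}),
$$
where $|{\bf k}|=\sum_ik_i$. So a quantum invariant of $3$--manifolds appears at the first level of the $5$--adic tower, with no cabling.

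\begin{rem}
The proof of Theorem~\ref{main} works over any algebraically closed field of characteristic zero. Hence $u$ and $z$ may be indeterminates, with coefficients that are algebraic functions of them. The theorem does not cover cabling, non--linear expressions in the $\Gamma$, or the extraction of Taylor coefficients with respect to the parameters. The last operation does give more. Casson's invariant is computed from coefficients of Conway polynomials of sublinks \cite{ho}. It is not in the span of Corollary~\ref{six}, since on $+1$ surgery on a sum of $k$ right trefoils it is a non--zero multiple of $k$, whereas the elements of that span are linear combinations of exponentials in $k$. We have not classified the invariants obtained in this way.
\end{rem}

\end{document}
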